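\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\title{\textbf{Stable linear systems of degenerate skew-symmetric forms: sharp dimension bounds and generic rank $\le 6$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

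\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $W$ be a complex vector space of dimension $N$. For even $N\ge 8$ we show that the Pfaffian hypersurface of $\PP(\ext^2W^*)$ contains an $SL(W)$-stable linear space of dimension $n$ exactly when $2\le n\le\binom{N-3}{2}+2$, and that a single stable orbit reaches the upper bound. More generally, for every size and every rank we find the largest linear systems of skew-symmetric forms that are not compression systems. We also give normal forms for all stable linear systems of generic rank 6 and size $N\ge 8$.
\end{abstract}

\section{Introduction}

Let $W$ be a complex vector space of dimension $N$. A linear system of skew-symmetric forms on $W$ is a subspace $A\subset\ext^2W^*$, or equivalently a linear space $\PP(A)\simeq\PP^n$, or an $N\times N$ skew-symmetric matrix of linear forms. The group $SL(W)$ acts on such matrices by congruence. Our subject is the systems that are stable for this action although their generic rank $2r$ is at most $N-2$. For even $N$ these are the stable linear subspaces of the Pfaffian hypersurface $\Pf$.

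The case $N=6$ is well understood. Building on the classification of planes of constant rank by Manivel and Mezzetti \cite{MM}, Comaschi \cite{Co} proved that a stable $\PP(A)\subset\Pf$ has dimension $3\le n\le5$, and she listed the orbits. B\"ohning and von Bothmer \cite{BB} then described all $6\times6$ matrices with vanishing Pfaffian. Spaces of matrices with no symmetry condition are classified up to rank 4 \cite{AL,At,EH,HL}. For skew-symmetric matrices of any size, de Seguins Pazzis \cite{dSP} described the spaces of bounded rank whose dimension is close to the maximum. Here we extend Comaschi's bounds to all even $N$, and her classification to rank 6.

Two systems will play a special role. For even $N\ge6$ put
\[
E_N=\left\{\begin{pmatrix}X&0\\0&B\end{pmatrix}\right\},\qquad
E'_N=\left\{\begin{pmatrix}0&0&X\\0&B&C\\X&-C^T&D\end{pmatrix}\right\},
\]
where $X$ and $D$ are skew-symmetric of size 3, $B$ is skew-symmetric of size $N-3$ and $N-6$ respectively, and $C$ is arbitrary. Both are vector spaces of dimension $\binom{N-3}2+3$.

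\begin{thm}\label{range}
Let $N\ge8$ be even. Then $\Pf$ contains a stable linear space $\PP(A)$ of dimension $n$ if and only if
\[
2\le n\le\binom{N-3}{2}+2 .
\]
The upper bound also holds for semistable spaces. A stable space attaining it is $SL(W)$-equivalent to $\PP(E_N)$.
\end{thm}

For $N=6$ the upper bound becomes Comaschi's $n\le5$. We deduce it from a statement valid for all sizes and ranks. Call a system $A$ of generic rank $2r$ a \emph{compression system} if there are subspaces $U\subset U'\subset W$ with
\[
A(U,U')=0,\qquad \codim U+\codim U'\le 2r+1 .
\]
These are the systems whose rank is explained by a block of zeros. For $N=2r+2$ they are exactly the unstable ones. For $0\le s\le r-2$ set
\[
f(s)=\binom N2-\binom{N-s}2+\binom{2r-2s-1}2+3 .
\]
Choose $Z\subset W_0\subset W$ with $\codim W_0=s$ and $\dim W_0/Z=2(r-s)+2$. Let $E(s)$ be the space of all forms on $W$ whose restriction to $W_0$ is pulled back from a form of $E_{2(r-s)+2}$ on $W_0/Z$. Define $E'(s)$ in the same way from $E'_{2(r-s)+2}$. Both have dimension $f(s)$.

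\begin{thm}\label{threshold}
Let $A$ have generic rank $2r\le N-2$, and suppose that it is not a compression system. Then $r\ge2$ and
\[
\dim A\le\max\{f(0),f(r-2)\}.
\]
The bound is attained for all $r\ge2$ and $N\ge2r+2$. The systems attaining it are exactly the $E(s)$ and $E'(s)$ for which $s\in\{0,r-2\}$ realizes the maximum.
\end{thm}

The closest earlier result is that of \cite{dSP}. It places $A$ in one of two specific compression systems, over any field, when $\dim A$ exceeds
\[
\max\{f(0)+N-4,\ f(r-2)+N-r-2\}.
\]
Theorem \ref{threshold} finds, over $\C$, the exact dimension at which other systems appear.

Our last result is the classification. Given pairwise commuting symmetric $r\times r$ matrices of linear forms $X_1,X_2,X_3$, we say that
\begin{equation}\label{comm}
M(X)=\begin{pmatrix}0&X_3&-X_2\\-X_3&0&X_1\\X_2&-X_1&0\end{pmatrix}
\end{equation}
is of \emph{commuting type}. Given $\Omega\in\ext^3W^*$ and a subspace $0\ne U\subset W$, we say that the subspaces of
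\begin{equation}\label{triv}
A_{\Omega,U}=\{\Omega(u,\cdot,\cdot)+\beta\mid u\in U,\ \beta\in\ext^2U^\perp\}
\end{equation}
are of \emph{trivector type}.

\begin{thm}\label{class}
Let $A$ be a stable system of generic rank $2r\le\min\{6,N-2\}$. Then, in a suitable basis, one of the following holds:
\begin{enumerate}
\item[(a)] $r\in\{2,3\}$, $N=3r$, and $A$ is of commuting type;
\item[(b)] $r=3$, $N=8$, and $A$ is the restriction to a hyperplane of a $9\times9$ system of commuting type;
\item[(c)] $r=3$, $N=8$, and $A$ is of trivector type.
\end{enumerate}
Conversely, every system of one of these shapes has generic rank at most $2r$, and each family has stable members belonging to neither of the others.
\end{thm}

The case $r=2$ reformulates the classification of \cite{Co}. The commuting triples are listed in Proposition \ref{triples}. The constructions themselves have precedents. Huang and Landsberg \cite{HL} substitute commuting matrices into spaces of bounded rank, and symmetric $2\times2$ blocks appear in a proof in \cite{BB}. The systems $A_{\Omega,W}$ are studied in \cite{DFMR}, and they include the adjoint representation of $\mathfrak{sl}_3$ considered in \cite{Dr}. What is new is that nothing else occurs. We do not decide when two of the normal forms are equivalent. Nor do we claim that Theorem \ref{threshold} is sharp among \emph{stable} systems when $N>2r+2$.

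The paper is organized as follows. Section 2 reduces the problems to primitive systems, and Section 3 contains the stability criterion and the examples. In Section 4 we prove Theorem \ref{class}. As in \cite{Co}, we recover the system from a general plane in it, but our tool is the kernel sheaf, in the spirit of \cite{EH}. In Section 5 we prove Theorems \ref{threshold} and \ref{range} by restricting the forms to a general subspace of codimension 3 in $W$.

\section{Preliminaries}

\subsection*{Notation}
Throughout, $A\subset\ext^2W^*$ has generic rank $2r$ and \emph{corank} $\kappa=N-2r$.
\begin{itemize}
\item $A^\circ\subset A$ is the open set of forms of rank $2r$, and $K_a=\ker a$.
\item $av=a(v,\cdot)\in W^*$, and $AU$ is the span of the $au$ with $a\in A$, $u\in U$.
\item $U$ is \emph{isotropic} if $A(U,U)=0$. The symbol $\perp$ denotes annihilators.
\item A \emph{linear kernel vector} is a nonzero linear map $\varphi:A\to W$ with $a\varphi(a)=0$ for all $a$. Polarization gives $a\varphi(b)=-b\varphi(a)$.
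\end{itemize}
Differentiating $a(t)v(t)=0$ along $a(t)=a+tb$ gives the familiar relation
\begin{equation}\label{tangent}
b(K_a,K_a)=0\qquad(a\in A^\circ,\ b\in A).
\end{equation}
We use three classical facts.
\begin{enumerate}
\item[(F1)] Lines in a projective space that meet pairwise are concurrent or coplanar.
\item[(F2)] If two linear maps $g,h$ satisfy $g(v)\wedge h(v)=0$ for all $v$, then they are linearly dependent or their images lie in a common line. A linear space of matrices of rank $\le1$ has a common image line or a common kernel hyperplane.
\item[(F3)] If an irreducible projective variety of dimension $m$ spans its ambient space, then its section by a general linear space of codimension $j\le m$ spans that linear space. The section is irreducible if $j<m$.
\end{enumerate}

\subsection{Primitive systems}
The following notion and reduction are skew-symmetric versions of those in \cite{AL}.

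\begin{defn}
$A$ is \emph{primitive} if $\kappa\ge2$, the spaces $K_a$ with $a\in A^\circ$ span $W$, and $Av\ne0$ for all $v\ne0$.
\end{defn}

\begin{lem}\label{reduction}
If $A$ is not a compression system, there are subspaces $Z\subset W_0\subset W$ such that $A(Z,W_0)=0$ and the system induced on $W_0/Z$ is primitive of generic rank $2(r-s)$, where $s=\codim W_0$. A primitive system is never a compression system.
\end{lem}
\begin{proof}
Take $W_0$ of maximal codimension $s$ such that $A|_{W_0}$ has generic rank $2(r-s)$. The generic kernels of $A|_{W_0}$ span $W_0$, since restriction to a hyperplane containing them would lower the rank by 2. Let $Z$ be the common kernel of $A|_{W_0}$. If $\dim W_0/Z\le2(r-s)+1$, then $Z\subset W_0$ makes $A$ a compression system. Otherwise the induced system is primitive.

Now suppose that $A$ is primitive and that $U\subset U'$ makes it a compression system. For $a\in A^\circ$ the rank of $a|_{U'}$ is even and at most $\dim U'/U$, hence at most $2r-2\codim U'$. It equals the rank of $a|_{U'+K_a}$, which is at least $2r-2\codim(U'+K_a)$. Thus $K_a\subset U'$. It follows that $U'=W$, then $U=0$, and finally $N\le2r+1$, a contradiction.
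\end{proof}

For a primitive system let $Y\subset W$ be the closure of $\bigcup_{a\in A^\circ}K_a$. It is an irreducible cone spanning $W$.

\begin{lem}\label{basic}
Let $A$ be primitive.
\begin{enumerate}
\item $\dim Av\ge2$ for all $v\ne0$. In particular $\dim A\ge3$.
\item Every linear kernel vector has rank at least 3.
\item $\dim Y=\dim Av+\kappa\ge4$ for general $v\in Y$.
\item For a general hyperplane $H\subset W$, the restriction $A\to\ext^2H^*$ is injective and preserves the generic rank. If $\kappa\ge3$, its image is primitive.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $Av=\langle e\rangle$, then $e\in aW=K_a^\perp$ for general $a$, so the kernels do not span $W$. For $v\in K_a$ we have $\dim Av<\dim A$.

(2) If $u=\varphi(b)\ne0$, then $Au=b(\im\varphi)$. This space has dimension less than $\dim\im\varphi$, because $bu=0$.

(3) The variety $\{(a,v)\mid a\in A^\circ,\ av=0\}$ is irreducible of dimension $\dim A+\kappa$. Its fibre over a general $v\in Y$ has dimension $\dim A-\dim Av$.

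(4) For general $a$ we have $K_a\not\subset H$, so $a|_H$ has rank $2r$ and kernel $K_a\cap H$. These kernels are dense in $Y\cap H$, and they span $H$ by (F3). Write $H=\ker e$. A form of $A$ vanishing on $H$ is $e\wedge\alpha$ for some $\alpha$. By \eqref{tangent}, $\alpha$ vanishes on the spaces $K_a\cap H$, so $e\wedge\alpha=0$. Finally, $A|_H$ has no common kernel by (1).
\end{proof}

\subsection{Pencils}\label{pencils}
Let $L\subset A$ be a general 2-dimensional subspace. By Kronecker's normal form, $L$ is the orthogonal sum of a generically nondegenerate pencil and $\kappa$ blocks $\left(\begin{smallmatrix}0&R_i\\-R_i^T&0\end{smallmatrix}\right)$. Here $R_i$ is the $d_i\times(d_i+1)$ bidiagonal matrix with the two coordinates of $L$ on its diagonals, and $d_i\ge0$. Put $d=\sum d_i\le r$, and let $U_L$ be the span of the $K_x$ with $x\in L\cap A^\circ$. The normal form shows that $U_L$ is isotropic for $L$ and that
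\begin{equation}\label{kron}
\dim U_L=d+\kappa,\qquad\dim LU_L=d .
\end{equation}
If $d=r$, then every nonzero $x\in L$ has rank $2r$ and satisfies $xU_L=U_L^\perp$.

\section{GIT stability}

\subsection{The criterion}
The next statement is Comaschi's criterion \cite[Theorem 3.1]{Co}, whose proof carries over to any $N$.

\begin{prop}\label{git}
A system $A\neq0$ is stable (resp.\ semistable) if and only if $\dim AU>\dim U$ (resp.\ $\dim AU\ge\dim U$) for every nonzero isotropic subspace $U$.
\end{prop}
\begin{proof}
By the Hilbert--Mumford criterion, $A$ is not stable (resp.\ not semistable) if and only if there are a basis $u_i$ and weights $\lambda_1\ge\dots\ge\lambda_N$, not all zero and of sum zero, with $A(u_i,u_j)=0$ whenever $\lambda_i+\lambda_j>0$ (resp.\ $\ge0$).

Given such weights, we have $\sum_{i<N}(\lambda_i+\lambda_{N-i})>0$ and $\sum_i(\lambda_i+\lambda_{N+1-i})=0$. So there is $s\le N-s$ with $\lambda_s+\lambda_{N-s}>0$ (resp.\ $s\le N+1-s$ with $\lambda_s+\lambda_{N+1-s}\ge0$). Then $U=\langle u_1,\dots,u_s\rangle$ violates the inequality.

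Conversely, if $U$ violates it, use the weights $1,0,-1$ on the steps of the flag $U\subset(AU)^\perp\subset W$, each lowered by $(\dim U-\dim AU)/N$.
\end{proof}

In particular, a system containing a (semi)stable one is (semi)stable, and compression systems with $\kappa\ge2$ are unstable.

\subsection{Examples}

\begin{lem}\label{models}
\begin{enumerate}
\item $E_N$ and $E_N'$ have a linear kernel vector of rank 3. Their elements have rank $N-2$ outside a subset of codimension at least 3.
\item $E(s)$ and $E'(s)$ have generic rank $2r$ and are not compression systems.
\item For $N\ge8$, the system $E_N$ contains a stable subspace of dimension 3.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The block $X$ has a kernel vector $x\in\C^3$ that depends linearly and bijectively on $X$. Skew-symmetric matrices of odd size have corank 1 outside codimension 3, which settles $E_N$. An element of $E'_N$ with $X\ne0$ has rank 4 plus the rank of $\left(\begin{smallmatrix}B&Cx\\-(Cx)^T&0\end{smallmatrix}\right)$. For fixed $X$ this is an arbitrary skew-symmetric matrix of odd size $N-5$.

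(2) The inequality $\dim AU\ge\dim U$ holds for \emph{all} $U$ when $A=\ext^2\C^m$ and $m\ge2$. It passes from the diagonal blocks to a block triangular space of matrices. So it holds for $E_N$ and $E'_N$, and for their direct sums with copies of $\ext^2\C^2$.

Since $\dim Z\ge s$, there is a subspace $W_1\subset W$ of dimension $2r+2$ on which $E(s)$, or $E'(s)$, contains such a sum with $s$ copies of $\ext^2\C^2$. Hence the generic rank, which is clearly at most $2r$, equals $2r$. The restriction to $W_1$ is semistable, whereas the restriction of a compression system would be unstable.

(3) We use a norm computation in the style of Kempf and Ness. Let $W$ be the sum of the irreducible representations of $\mathfrak{so}_3$ of dimensions 3 and $N-3$. The standard generators act by real skew-symmetric matrices. Rescale them on each summand to obtain $M_1,M_2,M_3\in E_N$ with $\sum M_i^2=-I$. Let $U\neq0$ and $U_1=\sum M_iU$, and let $P,P_1$ be the Hermitian projections onto $U,U_1$. In the Frobenius norm,
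\[
\dim U=\sum\|M_iP\|^2=\sum\|P_1M_iP\|^2\le\sum\|P_1M_i\|^2=\dim U_1 .
\]
Equality forces $M_iU_1\subset U$, so $U$ is invariant under the three commutators $[M_i,M_j]$. These act on each summand as multiples of the generators, and the sum of their squares acts by different scalars on the two summands. Hence $U$ contains a summand and is not isotropic.
\end{proof}

\section{Stable linear systems of generic rank $\le6$}

Theorem \ref{class} will follow from a statement that makes no stability assumption.

\begin{thm}\label{prim6}
A primitive system of generic rank $2r\le6$ satisfies one of the conclusions (a), (b), (c) of Theorem \ref{class}, or else
\begin{enumerate}
\item[(d)] $r=3$ and $W$ has an isotropic subspace of codimension 4.
\end{enumerate}
\end{thm}

\subsection{Two normal forms}

\begin{lem}\label{trivector}
A system with a linear kernel vector is of trivector type.
\end{lem}
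\begin{proof}
Let $U=\im\varphi$. Since $a\varphi(b)=-b\varphi(a)$, the formula $\Omega(\varphi(a),u,w)=a(u,w)$ gives a well defined trilinear form on $U\times U\times W$. It is alternating in its first two arguments, and it is alternating on $U^3$. So it extends to some $\Omega\in\ext^3W^*$. The form $a-\Omega(\varphi(a),\cdot,\cdot)$ vanishes on $U\times W$, hence lies in $\ext^2U^\perp$.
\end{proof}

\begin{lem}\label{normal}
Let $M$ and $S$ be matrices of linear forms on $A$, of sizes $3r\times3r$ and $3r\times r$, with $M$ skew-symmetric and $MS=0$. Suppose that on a 3-dimensional subspace $\Pi\subset A$ the matrix $M$ has generic rank $2r$ and the rows of $S$ form a basis of $\Pi^*\otimes\C^r$. Then $M$ is congruent to a matrix of commuting type.
\end{lem}
\begin{proof}
Write $M=(M_{ij})$ and $S=(X_i)$ in $r\times r$ blocks. We may assume that $X_i|_\Pi=x_iI$, where $x_1,x_2,x_3$ are coordinates on $\Pi$. On $\Pi$ we have $\sum_jM_{ij}x_j=0=\sum_ix_iM_{ij}$. A $3\times3$ matrix $m$ of linear forms with $mx=0$ and $x^Tm=0$ is a multiple of $(\sum_k\varepsilon_{ijk}x_k)$, because $T_{\PP^2}$ has only scalar endomorphisms. Thus $M_{ij}|_\Pi=\sum_k\varepsilon_{ijk}x_kB$ for a constant matrix $B$, which must be symmetric and invertible. A change of basis of $\C^r$ conjugates the $X_i$ and makes $B=I$.

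Now write $A=\Pi\oplus A'$, and mark with a prime the part of a matrix that depends on $A'$. The mixed terms of $MS=0$ read
\[
\sum_jM'_{ij}x_j+\sum_{j,k}\varepsilon_{ijk}x_kX'_j=0 .
\]
Hence $M'_{ij}=\sum_k\varepsilon_{ijk}X'_k$, that is, $M=M(X)$. The skew-symmetry of $M$ says that the $X_i$ are symmetric, and $MS=0$ says that they commute.
\end{proof}

\subsection{The kernel sheaf}
From now until the end of Section \ref{spanning}, $A$ is primitive. On $\PP(A)$ set
\[
\K=\ker\big(W\otimes\OO\to W^*\otimes\OO(1)\big),\qquad\F=\K^* .
\]
These sheaves are reflexive of rank $\kappa$. The map $W^*\to H^0(\F)$ is injective, because the kernels span $W$.

Choose a general flag $\Lambda_1=\PP(L)\subset\Lambda_2=\PP(\Pi)\subset\dots\subset\Lambda_n=\PP(A)$. The restriction of $\K$ to $\Lambda_k$ is the kernel sheaf of the corresponding subsystem, and the restriction of $\F$ is its dual. We denote restrictions by subscripts. Thus $\F_L=\bigoplus\OO(d_i)$, $H^0(\F_L)=U_L^*$ and $c_1(\F)=d$. If $\kappa=2$, then $\F\simeq\K(d)$.

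\begin{lem}\label{indices}
If $\kappa=2$, then $d_1,d_2\ge1$. If $\kappa\ge3$, restriction to a general hyperplane of $W$ preserves $d$. In particular $2\le d\le r$.
\end{lem}
\begin{proof}
If $\kappa=2$ and $d_1=0$, the lines $\PP(K_a)$ meet pairwise. By (F1) either $A$ has a common kernel, or $N\le3$ and $A=0$. Both are excluded. The kernel sheaf of $A|_{\ker e}$ is $\ker(e:\K\to\OO)$. Since $W^*$ generates $\F_L$, a general $e$ maps $\K_L$ onto $\OO_L$, so the degree is unchanged.
\end{proof}

The next lemma is Horrocks' argument (see \cite{OSS}). For the second case on $\PP^3$, compare \cite{Ha}. We write $Q=T_{\PP^2}(-1)$.

\begin{lem}\label{lift}
Let $\G$ be a twist of $\K$ or of $\F$. If $\G_\Pi$ is a sum of line bundles, then so is $\G$. If $\G_\Pi\simeq Q$, there is an exact sequence $0\to\OO(-1)\to\OO^3\to\G\to0$ restricting to the Euler sequence on $\PP(\Pi)$.
\end{lem}
\begin{proof}
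Put $\G_k=\G|_{\Lambda_k}$. We claim that $H^1_*(\G_k)=0$ for $k\ge3$. By reflexivity $H^1(\G_k(j))=0$ for $j\ll0$. So it suffices to show that $H^1_*(\G_k)\to H^1_*(\G_{k-1})$ is zero, since then all maps $H^1(\G_k(j-1))\to H^1(\G_k(j))$ are onto.

By induction only the case $k=3$, $\G_2\simeq Q$ needs an argument. Here $H^1_*(Q)$ has dimension one. If the map were nonzero, all maps $H^2(\G_3(j-1))\to H^2(\G_3(j))$ would be injective, giving $H^2_*(\G_3)=0$. But
\[
H^1(\G_3^*(j))\subset\mathrm{Ext}^1(\G_3,\OO(j))=H^2(\G_3(-j-4))^*,
\]
and $\G_3^*$ is a twist of $\G_3$. So $H^1_*(\G_3)=0$, a contradiction.

By the claim, all sections of twists of $\G_\Pi$ lift to $\G$. By Nakayama's lemma, lifts of generators of $H^0_*(\G_\Pi)$ generate $H^0_*(\G)$. In the first case we get a surjection onto $\G$ from a sum of line bundles of the same rank, hence an isomorphism. In the second we get a surjection $\OO^3\to\G$, whose kernel is reflexive of rank one and degree $-1$.
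\end{proof}

We first settle the case $d=2$. The patching of sections used below is the usual one in restriction theorems \cite{OSS}.

\begin{prop}\label{degree2}
If $d=2$, then $\kappa=2$ and $\K\simeq\OO(-1)^2$.
\end{prop}
\begin{proof}
Assume first that $\kappa=2$, so that $\F_L=\OO(1)^2$. Then $H^0(\F_\Pi(-2))=0$, and $H^0(\F_\Pi(-1))$ injects into $H^0(\OO_L^2)$. If it has dimension 2, the resulting map $\OO^2\to\F_\Pi(-1)$ has nonzero constant determinant, and Lemma \ref{lift} concludes.

Otherwise $h^0(\F_\Pi)\le1+4<N\le h^0(\F)$. So restriction of sections from $\Lambda_k$ to $\Lambda_{k-1}$ has a kernel for some $k\ge3$. Hence $\K(1)\simeq\F(-1)$ has a nonzero section on a general $\PP^3$, and exactly one up to scalars on a general plane. For general $a,b,c\in A$, let $D(a,b,c)\in\PP(K_a)$ be the value at $a$ of the section on $\langle a,b,c\rangle$. Restricting a section from $\langle a,b,c,c'\rangle$ shows that $D$ does not depend on $c$. By symmetry it does not depend on $b$.

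Thus $D$ is a rational map $\PP(A)\dashrightarrow\PP(W)$ that is linear on a general plane, so it is given by a linear kernel vector. By Lemma \ref{basic}(2) this vector vanishes nowhere on $\PP(\Pi)$. Then $\K_\Pi(1)$ is an extension of $\OO$ by $\OO$ and has two independent sections, a contradiction.

To exclude $\kappa\ge3$ we may assume that $\kappa=3$, by Lemmas \ref{basic}(4) and \ref{indices}. By the first part, $\ker(e:\K\to\OO)\simeq\OO(-1)^2$ for general $e\in W^*$. So the pairs $(e,\varphi)$ with $0\ne\varphi\in H^0(\K(1))$ and $e\circ\varphi=0$ form a set of dimension at least $N+2$. The fibre over each $\varphi$ has dimension at most $N-3$, by Lemma \ref{basic}(2). Hence
\[
h^0(\K(1))\ge5>4=h^0(\K_L(1)).
\]
So $\K$ has a nonzero section on some $\Lambda_k$ with $k\ge2$, and $\Pi$ has a common kernel vector $v$. A general $e$ satisfies $e(v)\ne0$, so $\K_\Pi\simeq\OO\oplus\OO(-1)^2$. By Lemma \ref{lift}, $A$ has a common kernel, a contradiction.
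\end{proof}

\subsection{Destabilizing planes}
For a subspace $B\subset A$ meeting $A^\circ$, let $T_B\subset W^*$ be the annihilator of all $K_x$ with $x\in B\cap A^\circ$. So $T_L=U_L^\perp$ and $T_A=0$. We now study the case $T_\Pi\ne0$.

\begin{lem}\label{sigma}
Suppose that $d=r$, and let $L=\langle a,b\rangle$. There is a unique linear map $c\mapsto\sigma_c$ from $A$ to the symmetric bilinear forms on $T_L$ such that
\[
c(u,u')=\sigma_c(au,bu')-\sigma_c(bu,au')\qquad(u,u'\in U_L).
\]
Moreover $T_{\langle a,b,c\rangle}\subset\ker\sigma_c$.
\end{lem}
\begin{proof}
Let $\mathcal N\subset\ext^2U_L^*$ be the space of forms vanishing on $K_x$ for all $0\ne x\in L$. It is the kernel of the surjection $\ext^2H^0(\F_L)\to H^0(\ext^2\F_L)$, so
\[
\dim\mathcal N=\binom{r+\kappa}2-(\kappa-1)r-\binom\kappa2=\binom{r+1}2=\dim S^2T_L^* .
\]
The expression $\sigma(au,bu')-\sigma(bu,au')$ is unchanged if $(a,b)$ is replaced by a basis $(x,y)$ of $L$ with $x\wedge y=a\wedge b$. For $u\in K_x$ it therefore equals $-\sigma(yu,xu')$. Hence it defines a map $S^2T_L^*\to\mathcal N$. Since $xU_L=T_L$ and the spaces $yK_x$ span $LU_L=T_L$, this map is injective, hence bijective. By \eqref{tangent}, $c|_{U_L}\in\mathcal N$.

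Now let $e\in T_{\langle a,b,c\rangle}$ and $k\in K_x$. Extend $k$ to $k(t)\in K_{x+tc}$. Its derivative $k'$ at $0$ satisfies $xk'=-ck$ and $e(k')=0$. Writing $e=xu$ with $u\in U_L$, we get
\[
0=x(u,k')=c(k,u)=-\sigma_c(yk,e).
\]
The vectors $yk$ span $T_L$, so $e\in\ker\sigma_c$.
\end{proof}

\begin{prop}\label{destab}
If $d=r\le3$ and $T_\Pi\ne0$ for general $\Pi$, then (d) holds.
\end{prop}
\begin{proof}
Let $a,b,c\in A$ be general. By Lemma \ref{sigma}, all the forms $\sigma_c$ are degenerate. We repeatedly use that no nonzero subspace of $W^*$ lies in $K_a^\perp$ for general $a$. In particular $T_{\langle a,b,c\rangle}$ varies with $c$, for otherwise it would be constant, by symmetry in $a,b,c$.

Let $r=2$. If all $\sigma_c$ vanish, then $U_L$ is isotropic of codimension 2, and $A$ is a compression system, against Lemma \ref{reduction}. Otherwise the $\sigma_c$ are multiples of one square, and $T_{\langle a,b,c\rangle}=\ker\sigma_c$ does not vary with $c$. So this case does not occur.

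Let $r=3$. If all $\sigma_c$ have rank $\le1$, they are multiples of one square. Then $A|_{U_L}$ is spanned by one form of rank $\le2$. So a hyperplane of $U_L$ is isotropic, and (d) holds.

We may thus assume that the general $\sigma_c$ defines a pair of lines in the plane $\PP(T_L)$. Its vertex is the point $e(a,b,c)=\PP(T_{\langle a,b,c\rangle})$. By Bertini's theorem the vertex is a base point of this linear system of conics. As it moves with $c$, it sweeps out a line $\lambda(a,b)=\lambda(b,a)\subset\PP(T_L)$. This line varies with $b$, since otherwise it would be constant.

For fixed $a$, the lines $\lambda(a,b)$ and $\lambda(a,c)$ meet at the moving point $e(a,b,c)$. So the lines $\lambda(a,\cdot)$ are not concurrent, and by (F1) they span a plane $\PP(R_a)\subset\PP(K_a^\perp)$. The planes $\PP(R_a)$ and $\PP(R_b)$ are distinct and share the line $\lambda(a,b)$, so $T_0=R_a+R_b$ has dimension 4. Since $\PP(T_0)$ contains the distinct lines $\lambda(a,c)$ and $\lambda(b,c)$, we have $R_c\subset T_0$ for general $c$.

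The form $a$ induces a symplectic form on $K_a^\perp\simeq W/K_a$, for which $T_L=aU_L$ is isotropic. So the lines $\lambda(a,\cdot)$ are isotropic. They are not concurrent, so $R_a$ is isotropic, hence Lagrangian. Therefore $a$ vanishes on $R_a^\perp$. Likewise a general $c$ vanishes on $R_c^\perp\supset T_0^\perp$. Hence $T_0^\perp$ is isotropic for $A$.
\end{proof}

\subsection{Planes whose kernels span $W$}\label{spanning}

\begin{prop}\label{span}
If $d=r\le3$ and $T_\Pi=0$ for general $\Pi$, then (a), (b) or (c) holds.
\end{prop}
\begin{proof}
The hypothesis says that $W^*\to H^0(\F_\Pi)$ is injective. Suppose that $Lv=0$, and let $\Pi=\langle L,c\rangle$ with $c$ general. For general $x\in\Pi$, the covector $cv$ is a multiple of $xv\in K_x^\perp$. So $cv\in T_\Pi=0$, whence $Av=0$ and $v=0$. Thus all $d_i\ge1$. Either they all equal 1 and $N=3r$, or $(d_1,d_2)=(1,2)$ and $N=8$.

In the first case $h^0(\F_\Pi(-1))\ge3r-h^0(\F_L)=r$, and these sections inject into $H^0(\OO_L^r)$. As in Proposition \ref{degree2}, it follows that $\F_\Pi\simeq\OO(1)^r$ and $\K\simeq\OO(-1)^r$. Lemma \ref{normal}, applied to the inclusion $S:\K\to W\otimes\OO$, gives (a).

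In the second case suppose first that $H^0(\K_\Pi(1))\ne0$. Let $D(a,b)\in\PP(K_a)$ be the value at $a$ of the unique section, up to scalars, of $\K(1)$ on $\langle a,b\rangle$. Restricting a section from $\langle a,b,c\rangle$ gives $D(a,b)=D(a,c)$. As before $D$ comes from a linear kernel vector, and Lemma \ref{trivector} gives (c).

Suppose finally that $H^0(\K_\Pi(1))=H^0(\F_\Pi(-2))=0$. We have $h^0(\F_\Pi(-1))\ge8-5=3$. A nonzero section has a finite zero scheme $\Gamma$ and yields
\[
0\to\OO\to\F_\Pi(-1)\to\mathcal I_\Gamma(1)\to0 .
\]
Here $\Gamma\neq\emptyset$, for otherwise $\F_\Pi(-2)$ would have a section. As $h^0(\mathcal I_\Gamma(1))\ge2$, the scheme $\Gamma$ is a reduced point. So the bundle $\F_\Pi(-1)$ is generated by three sections and is isomorphic to $Q$. Lemma \ref{lift} gives
\[
0\to\OO\xrightarrow{\ \xi\ }\OO(1)^3\to\F\to0,
\]
where $\xi$ consists of three linear forms that are independent on $\Pi$.

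Let $\widetilde W^*\subset A^*\otimes\C^3$ be the preimage of $W^*\subset H^0(\F)$. It has dimension 9 and contains $\xi$, and $W=\ker\xi\subset\widetilde W$. It restricts isomorphically onto $\Pi^*\otimes\C^3$, because $W^*\simeq H^0(\F_\Pi)$. Let $S:\OO(-1)^3\to\widetilde W\otimes\OO$ be the associated map. The composite $\xi\circ S:\OO(-1)^3\to\OO$ has kernel $\K$ and is surjective outside a linear space of codimension 3. Outside that space we therefore have
\[
(W\otimes\OO)/\K\simeq(\widetilde W\otimes\OO)/\im S .
\]
So the given $\OO(1)$-valued skew-symmetric form on $(W\otimes\OO)/\K$ pulls back to $\widetilde W\otimes\OO$, and it extends across codimension 3. We obtain a skew-symmetric $9\times9$ matrix of linear forms $M$ that restricts to $A$ on $W$ and satisfies $MS=0$. Lemma \ref{normal} gives (b).
\end{proof}

\subsection{Proof of Theorems \ref{prim6} and \ref{class}}

\begin{proof}[Proof of Theorem \ref{prim6}]
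By Lemma \ref{indices}, $2\le d\le r\le3$. If $d=r$, apply Propositions \ref{destab} and \ref{span}. If $d=2$ and $r=3$, Proposition \ref{degree2} and Lemma \ref{trivector} give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
A stable $A$ is not a compression system, so Lemma \ref{reduction} applies, and $r-s\ge2$ by Lemma \ref{indices}. If $s=1$, then $r=3$, and Theorem \ref{prim6} gives $\dim W_0/Z=6<\dim W_0$. A nonzero $v\in Z$ then has $\dim Av\le1$, against stability. So $s=0$. Stability now gives $Z=0$, so $A$ is primitive. Case (d) is excluded by Proposition \ref{git}, since $N-4\ge4$.

Conversely, $M(X)$ annihilates the column with blocks $X_1,X_2,X_3$. After adding a general scalar matrix to $X_1$, this column has rank $r$. So $M(X)$ has rank at most $2r$, by semicontinuity. The form $\Omega(u,\cdot,\cdot)+\beta$ in \eqref{triv} has $u$ in its kernel, so $A_{\Omega,U}$ consists of degenerate forms.

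It remains to give examples. Diagonal $X_i$ give the direct sum of $r$ copies of $\ext^2\C^3$. A nonzero isotropic $U$ projects to each summand $\C^3$ with rank at most 1. If $k$ of the projections are nonzero, then $\dim U\le k$ and $\dim AU=2k$. So this system is stable.

For $r=3$, restrict it to a hyperplane $\ker e$, where $e$ is nonzero on each summand. Then $\dim AU\ge2k-1$, and $\dim AU=2$ if $k=1$. So the restriction is stable too. It has no linear kernel vector, because $e$ takes independent values on the three linear kernel vectors of the sum. Hence it is not of trivector type.

Finally, $E_8$ is stable and of trivector type, by Lemmas \ref{models} and \ref{trivector}. It has dimension 13, whereas systems of type (b) have dimension at most 9, by the next proposition.
\end{proof}

\subsection{Commuting triples}
Congruence by $GL_3\otimes I$ replaces the $X_i$ in \eqref{comm} by arbitrary independent linear combinations. Let $\mathsf S$ be the space of traceless symmetric $3\times3$ matrices. The 2-dimensional commutative subspaces of $\mathsf S$ form the smooth quintic del Pezzo threefold $V=\Gr(2,\mathsf S)\cap\PP^6$ (see \cite{IM}).

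\begin{prop}\label{triples}
Up to $GL_3$, three commuting symmetric $3\times3$ matrices of linear forms are of one of the following kinds:
\begin{enumerate}
\item[(i)] all $X_i$ take values in $\langle I,P,P'\rangle$, for fixed commuting $P,P'\in\mathsf S$;
\item[(ii)] for a fixed $P\in\mathsf S$, possibly zero, $X_2$ and $X_3$ take values in $\langle I,P\rangle$, and $X_1$ takes values in the centralizer of $P$;
\item[(iii)] modulo scalar matrices, $X_1=sP_1+tP_2$, $X_2=sP_3+tP_4$ and $X_3=0$, where $s,t$ are linear forms and the spaces $\langle sP_1+tP_2,sP_3+tP_4\rangle$ describe a conic on $V$.
\end{enumerate}
\end{prop}
\begin{proof}
Replace the $X_i$ by their traceless parts. By the Lefschetz theorem, $V$ contains no surface of degree less than 5. In particular $\mathsf S$ has no commutative subspace of dimension 3. If $\langle X_1,X_2,X_3\rangle$ always has dimension $\le1$, then (F2) gives (i) or (ii).

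Otherwise this span defines a rational map to $V$ given by quadrics. A general plane cannot map onto a surface, which would have degree $\le4$. So the image is a point, a line or a conic. If all the corresponding subspaces contain a fixed $P\ne0$, then (F2) modulo $P$ gives (i) or (ii).

In the remaining case the image is a conic. Its members do not lie in a 3-dimensional space, since that space would be commutative. So they form the ruling $\{\eta\otimes\C^2\}$ of a smooth quadric surface in $\PP(\C^2\otimes\C^2)\subset\PP(\mathsf S)$. After a general change in $GL_3$, each $X_i$ is a linear map to the cone over this quadric whose image lies in no member of the ruling. Thus $X_i=\eta_i\otimes g_i$ with $g_i\in\C^2$ constant and $\eta_i$ linear of rank 2. The $\eta_i$ are proportional by (F2), and the $g_i$ are linearly dependent. This gives (iii).
\end{proof}

\begin{rmk}
Lemma \ref{reduction} and Theorem \ref{prim6} describe all systems of generic rank $\le6$, stable or not, and so all $8\times8$ matrices with vanishing Pfaffian. In case (d) the matrix is $\left(\begin{smallmatrix}0&C\\-C^T&*\end{smallmatrix}\right)$, where $C$ has size $(N-4)\times4$ and rank $\le3$. Such $C$ are classified in \cite{At,EH}.
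\end{rmk}

\section{Linear systems of maximal dimension}

The rank is now arbitrary. Theorems \ref{range} and \ref{threshold} rest on the following bound.

\begin{thm}\label{primbound}
A primitive system of generic rank $2r$ has $\dim A\le\binom{2r-1}2+3$. If equality holds, then $N=2r+2$ and $A$ is equivalent to $E_N$ or $E'_N$.
\end{thm}

We begin with a way to recognize the two extremal systems.

\begin{lem}\label{J}
Let $A$ be primitive of corank 2. Suppose that an endomorphism $J$ of $W$, with minimal polynomial of degree 2, satisfies $a(v,Jv)=0$ for all $a\in A$ and $v\in W$. Then Theorem \ref{primbound} holds for $A$.
\end{lem}
\begin{proof}
Replacing $J$ by $\alpha J+\beta I$, we may assume that $J^2=J$ or $J^2=0$, and that $J$ has rank $k\le N/2$. Polarization gives $a(v,Jw)+a(w,Jv)=0$. So $A(Jv)$ annihilates $\ker J$ and $v$, and Lemma \ref{basic}(1) gives $k\ge3$.

If $J^2=J$, the hypothesis means that $a(\ker J,\im J)=0$. If $J^2=0$, it means in addition that $a(v,Jw)$ is skew-symmetric on $W/\ker J$. In both cases these are $k(N-k)$ independent linear conditions on $a$. We have $k(N-k)\ge3(N-3)$, with equality only for $k=3$. For $k=3$ the conditions define $E_N$ and $E'_N$ respectively.
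\end{proof}

\subsection{Restriction to a subspace of codimension 3}
In this subsection $A$ is primitive, $\kappa=2$ and $N\ge8$. Put $\delta=\codim Y$. Let $H\subset W$ be a general subspace of codimension 3, and set
\[
T=H^\perp,\qquad B=\ker(A\to\ext^2H^*).
\]
Each $b\in B$ defines a linear map $H\to T$, $v\mapsto bv$. Our aim is to show that $\dim B\le3$.

\begin{lem}\label{inj}
The map $B\to\Hom(H,T)$ is injective.
\end{lem}
\begin{proof}
The kernel is $A\cap\ext^2T$, and it consists of forms of rank $\le2$. Suppose that it is nonzero for general $T$. Then $\PP(A)\cap\Gr(2,W^*)$ has a component of dimension at least $3(N-3)-(N-3)=2N-6$. The corresponding lines sweep out an irreducible variety $\Sigma\subset\PP(W^*)$, and $\Sigma\ne\PP(W^*)$ by Lemma \ref{basic}(4).

Pairs of points on these lines form a family of dimension at least $2N-4\ge\dim(\Sigma\times\Sigma)$. So $\Sigma$ is a hypersurface, and two general points of it are joined by one of the lines. Hence $\Sigma$ is a hyperplane $\PP(v^\perp)$, and $\ext^2v^\perp\subset A$. Every 2-dimensional space containing $v$ is then the kernel of a form in $A^\circ$. By \eqref{tangent} we get $Av=0$, a contradiction.
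\end{proof}

\begin{lem}\label{rank2}
Suppose that $\delta\le1$. As $(a,v)$ varies near a general pair with $a\in A^\circ$ and $0\ne v\in K_a\cap H$, the image of $K_a$ in $W/H$ fills an open subset of $\PP(W/H)$. Moreover, every nonzero $b\in B$ has rank at least 2 on $H$.
\end{lem}
\begin{proof}
The triples $(a,v,H)$ form a smooth irreducible variety. So we may choose a general pair $(a,v)$ first, and then a general $H\ni v$. Write $K_a=\langle v,w\rangle$. For $k\in K_a$ define
\[
\mu_k:W/K_a\to A^*,\qquad\mu_k(p)(c)=c(k,p).
\]
This is well defined by \eqref{tangent}, and its rank is $\dim Ak$. By Lemma \ref{basic} the rank is at least 2 for $k\ne0$, and it equals $N-2-\delta\ge5$ for $k=v$.

By (F2), $\mu_v(p)$ and $\mu_w(p)$ span a line in $\PP(A^*)$ for general $p$. These lines are not coplanar. They are not concurrent either: (F2), applied modulo a common point, would give $k\ne0$ with $\mu_k$ of rank $\le1$, or would make $\mu_v$ of rank $\le2$. By (F1), the four vectors $\mu_v(p_i),\mu_w(p_i)$ are therefore independent for general $p_1,p_2$.

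Now $T\cap K_a^\perp$ is a general 2-dimensional subspace of $K_a^\perp$. So it has a basis $e_i=ap_i$, $i=1,2$, with $p_1,p_2$ general. Complete it by $e_3\in T$ with $e_3(w)=1$. For $x$ near $a$, extend $v,w$ to a basis $v(x),w(x)$ of $K_x$ with $e_3(v(x))=0$ and $e_3(w(x))=1$. Differentiating $xv(x)=0$ shows that the function $e_i(v(x))$ has differential $\mu_v(p_i)$ at $a$. The same holds for $w$. Hence the four functions $e_i(v(x))$, $e_i(w(x))$, $i=1,2$, are part of a system of local coordinates at $a$.

Consider the smooth germ $\Gamma$ defined by $e_1(v(x))=e_2(v(x))=0$. On $\Gamma$ we have $v(x)\in H$, and the point $[e_1(w(x)):e_2(w(x)):1]$ fills an open subset of $\PP(W/H)$. This proves the first assertion.

By generic smoothness, the points $[v(x)]$ with $x\in\Gamma$ fill an open subset of the irreducible variety $\PP(Y\cap H)$. So they span $H$, by (F3). Suppose that $b\in B$ has rank one, say $bu=\alpha(u)e$ for $u\in H$. Then \eqref{tangent} gives $\alpha(v(x))\,e(w(x))=0$ on $\Gamma$. Neither factor vanishes identically, a contradiction. Rank zero is excluded by Lemma \ref{inj}.
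\end{proof}

\begin{prop}\label{three}
We have $\dim B\le3$. If equality holds, there is an endomorphism $J$ as in Lemma \ref{J}.
\end{prop}
\begin{proof}
For general $v\in Y$, the space $Av$ has codimension $\delta+1$ in $v^\perp$. The pairs $(v,H)$ with $0\neq v\in Y\cap H$ form an irreducible variety, and for a general pair $T$ is a general 3-dimensional subspace of $v^\perp$. Since $Bv\subset Av\cap T$, we obtain
\begin{equation}\label{local}
\dim Bv\le\max\{0,2-\delta\}
\end{equation}
on a dense subset of $Y\cap H$, hence on all of $Y\cap H$. This set spans $H$ by (F3). So if $\delta\ge2$, Lemma \ref{inj} gives $B=0$.

Assume now that $\delta\le1$ and $\dim B\ge3$. By Lemma \ref{rank2} and (F2), for independent $b,b'\in B$ the quadratic map
\[
q_{b,b'}:H\to\ext^2T,\qquad v\mapsto bv\wedge b'v,
\]
is nonzero. These maps cannot all be scalar multiples of one of them. Indeed the scalars would define a skew-symmetric form on $B$, and such a form vanishes on some independent pair.

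\emph{The case $\delta=1$.} By \eqref{local}, $q_{b,b'}$ vanishes on the irreducible hypersurface $Y\cap H$, which spans $H$. So this hypersurface is a quadric $\{q=0\}$, and $q_{b,b'}=q\cdot\tau$ for a constant $\tau\in\ext^2T$. The images of $b$ and $b'$ both equal the 2-dimensional space defined by $\tau$. Hence all nonzero elements of $B$ have the same image, and all the $q_{b,b'}$ are proportional. We have just excluded this.

\emph{The case $\delta=0$.} For general $v\in W$, the space $L_v=(Av)^\perp$ has dimension 2. By \eqref{tangent} it equals every $K_a$, $a\in A^\circ$, that contains $v$. By \eqref{local} all the $q_{b,b'}$ are polynomial multiples of one homogeneous map $\psi:H\to\ext^2T\simeq W/H$ with coprime components. For general $v\in H$ the vector $\psi(v)$ spans the annihilator of $Bv$, which is the image of $L_v$ in $W/H$. By Lemma \ref{rank2}, $\psi$ induces a dominant map to $\PP(W/H)$, so $\deg\psi\ne0$. Also $\deg\psi\neq2$, since the $q_{b,b'}$ are not all proportional.

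Thus $\psi$ consists of three independent linear forms. Each $b\in B$ is a linear syzygy among them, because $\langle bv,\psi(v)\rangle=0$. The linear syzygies are spanned by the three Koszul relations, so $\dim B=3$.

It remains to construct $J$. Represent $v\mapsto\ext^2L_v$ by a homogeneous polynomial map $P:W\to\ext^2W$ with coprime components. Since $v\wedge P(v)=0$, exactness of the Koszul complex gives $P(v)=v\wedge J(v)$ for a homogeneous polynomial map $J:W\to W$.

The induced map $H\to W/H$ is a polynomial multiple of $\psi$. It vanishes at $v$ only if $P(v)=0$, or if $P(v)\ne0$ and $\langle v,J(v)\rangle\subset H$. For general $H$ the first locus has codimension at least 2 in $H$. The second has codimension at least 3, as it imposes three conditions on $H\ni v$. So the multiplier is constant, and $J$ is linear.

For general $a$ and general $v\in K_a$ we have $K_a=\langle v,Jv\rangle$. Hence $K_a$ is $J$-invariant. Since $Y=W$, the minimal polynomial of $J$ has degree 2, and \eqref{tangent} gives $A(v,Jv)=0$ for all $v$.
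\end{proof}

\subsection{Proof of Theorem \ref{primbound}}
\begin{proof}
If $r=2$, Theorem \ref{prim6} shows that $N=6$ and $A$ is of commuting type. Commuting traceless symmetric $2\times2$ matrices are proportional. By (F2), either $\dim A\le5$, or all $X_i$ take values in $\langle I,P\rangle$ for one traceless symmetric $P\ne0$. In the second case Lemma \ref{J} applies with $J=\mathrm{diag}(P,P,P)$.

If $r\ge3$ and $\kappa=2$, then $\dim A\le\binom{N-3}2+\dim B$. We conclude by Proposition \ref{three} and Lemma \ref{J}.

If $\kappa\ge3$, the inequality follows from Lemma \ref{basic}(4) by induction on $\kappa$. To exclude equality we may assume that $\kappa=3$. Then $A$ restricts isomorphically to $E_{N-1}$ or $E'_{N-1}$ on a general hyperplane $H$.

By Lemma \ref{models}(1) there is an open set $\mathcal U\subset A$, with complement of codimension at least 3, on which the kernels of the forms $a|_H$ make up a rank 2 bundle $\K'$ with a nowhere vanishing section. Line bundles on $\mathcal U$ are trivial and $H^1(\mathcal U,\OO)=0$. Hence $H^1(\mathcal U,\K')=0$.

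Fix $w\notin H$. For general $a$ the covector $(aw)|_H$ vanishes on $\ker(a|_H)=K_a\cap H$. By continuity it lies in the image of $a|_H$ for every $a\in\mathcal U$. So there is a regular map $h:\mathcal U\to H$ with $a(w-h(a),H)=0$. This map extends to a polynomial map on $A$. Taking terms of degree one in $a$, we get $A(w-h(0),H)=0$. This contradicts Lemma \ref{basic}(1).
\end{proof}

\subsection{Proof of Theorems \ref{threshold} and \ref{range}}

\begin{proof}[Proof of Theorem \ref{threshold}]
Take $Z\subset W_0$ as in Lemma \ref{reduction}. By Lemma \ref{indices}, $0\le s\le r-2$. The forms vanishing on $W_0$ make up a space of dimension $\binom N2-\binom{N-s}2$. So Theorem \ref{primbound} gives $\dim A\le f(s)$, with equality only for $E(s)$ and $E'(s)$. The function $f$ is quadratic with leading coefficient $3/2$. Its maximum on $[0,r-2]$ is therefore attained only at endpoints. Sharpness follows from Lemma \ref{models}(2).
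\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
A semistable $\PP(A)\subset\Pf$ is not a compression system. For fixed $N$, the bound of Theorem \ref{threshold} increases strictly with $r$. For $N=2r+2$ we have
\[
f(0)=\binom{N-3}2+3,\qquad f(0)-f(r-2)=\frac{(r-2)(r-3)}2\ge0 .
\]
This proves the upper bound. It is attained only by $E_N$ and $E'_N$ and, when $N=8$, by $E(1)$ and $E'(1)$. The system $E'_N$ is not stable: its first three basis vectors span an isotropic $U$ with $\dim AU=3$. The systems $E(1)$ and $E'(1)$ are not stable either, since $\dim Av\le1$ for $v\in Z$.

A system of degenerate forms with $\dim A\le2$ is unstable: for a pencil use \eqref{kron}, and for a single form use its kernel. Hence $n\ge2$. Finally, every space lying between $E_N$ and the stable subspace of Lemma \ref{models}(3) is stable. So all the dimensions in the stated range occur.
\end{proof}

\end{document}
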